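# Trapped Reeb trajectories detect balls and h-cobordisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geiges and Zehmisch proved that a contact manifold bounded by a sphere in a cylinder of area $\pi$ is a ball if it has no contractible Reeb orbit of period less than $\pi$. We remove the cylinder. The threshold becomes the displacement energy of the set of incoming trajectories that never leave, which is a compact set of measure zero. This follows from a general theorem on sutured contact manifolds. That theorem also strengthens the results of Kwon–Wiegand–Zehmisch and applies to all Liouville domains with vanishing symplectic homology.

## 1. Results

### 1.1 Setting and earlier work

Let $(V,\lambda)$ be the completion of a $2n$-dimensional Liouville domain, and give $\mathbb R\times V$ the contact form $dt+\lambda$. Let $D\subset\mathbb R\times V$ be a compact domain with connected boundary $S$, where $V$ is connected. A compact connected manifold $M$ with contact form $\alpha$ is *bounded by $S$* if a collar of $\partial M$ is identified, preserving contact forms, with an inner collar of $S$. Put
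$$Y=M\cup_S\big((\mathbb R\times V)\setminus\operatorname{Int}D\big).$$

Let $T_0\in(0,\infty]$ be the least period of a contractible closed Reeb orbit of $Y$. We count orbits in $Y$ throughout, also when quoting [GZ], since that is where the proof in [GZ] produces them. If every line $\mathbb R\times\{v\}$ meets $D$ in a connected set, all closed orbits lie in $M$; compare [KWZ, §3.1].

The best earlier results known to me are the following.

* Suppose $V=\mathbb C^n$, $S\cong S^{2n}$ lies in $\mathbb R\times\{|z_1|<1\}$, and $T_0\ge\pi$. Then $M$ is a ball. This is due to Eliashberg–Hofer [EH] for $n=1$ and Geiges–Zehmisch [GZ] for $n\ge2$.
* Kwon–Wiegand–Zehmisch [KWZ], extending [BSZ], treat $V=T^*Q\times\mathbb C^{n-d}$, with $Q$ closed, connected, oriented and of dimension $d<n$. Here $S$ is a vertically convex sphere bundle over $Q$ inside $\{|z_1|<1\}$, and $T_0\ge\pi$. They show that $Q\to M$ is a homology isomorphism and is onto on $\pi_1$. They determine the homotopy type if $\pi_1Q$ is abelian and, in addition, $\pi_1Q$ is finite, $Q$ is aspherical, or $S$ is simple. They determine the diffeomorphism type if moreover $n\ge3$ and $\operatorname{Wh}(\pi_1Q)=0$. Further boundary shapes are treated by the same method in [Be], which I know only through the account in [BuSZ].
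* In dimension three, a taut balanced sutured contact manifold without closed Reeb orbits is a product [CGH, Theorem 6.1].

For $n\ge2$, trajectories can be trapped even when there are no closed orbits [GRZ].

### 1.2 New results

The **trapped set** $K\subset V$ consists of those $v$ for which the Reeb trajectory arriving from $t=-\infty$ over $v$ does not escape to $t=+\infty$. It is compact and lies in the projection of $S$. It has measure zero, because the flow preserves volume.

Let $e(K)$ be its displacement energy. This is the infimum of $\int_0^1(\max P_\theta-\min P_\theta)\,d\theta$ over compactly supported Hamiltonians $P$ on $V$ whose time-one map moves $K$ off itself.

**Theorem A.** *Let $n\ge2$, let $S\cong S^{2n}$, and let $D$ be contractible (this is automatic if $V=\mathbb C^n$). If $T_0>e(K)$, then $M$ is diffeomorphic to a ball.*

A compact subset of $\{|z_1|<1\}$ has displacement energy less than $\pi$, so this contains the theorem of [GZ]. The connected sums in [GZ, §1.3(1)] show that $e(K)$ cannot be replaced by a smaller multiple of itself. Section 7 gives an example with $T_0=\pi$ and $e(K)=0$, where the contact form is non-standard on an arbitrarily wide region.

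The next statement needs no hypothesis on closed orbits.

**Corollary B.** *Let $V=\mathbb C^n$, $n\ge2$, and $S\cong S^{2n}$. If $M$ is not a ball, then the difference set $K-K$ contains the open ball of radius $T_0/\operatorname{diam}K$ about $0$. In particular, $M$ is a ball whenever $K$ has lower box dimension less than $n$.*

The general theorem needs no model for the boundary. A *sutured contact manifold* [CGHH] is a compact connected $(N^{2n+1},\alpha)$ with corners and
$$\partial N=W_-\cup([1,t_+]\times\Gamma)\cup W_+,\qquad \Gamma\ne\emptyset .$$
The Reeb field $R$ enters transversely along $W_-$ and exits transversely along $W_+$. Near the side $[1,t_+]\times\Gamma$ we have $\alpha=dt+r\alpha_\Gamma$, where $r\le1$ is a collar coordinate. There $W_-$ and $W_+$ are given by $t=1$ and $t=t_+$.

The $W_\pm$ are Liouville domains, and they are not assumed to be isomorphic. Let $V=V_-$ and $V_+$ be their completions. Let $K\subset W_-$ be the set of points whose trajectories never reach $W_+$, and let $T_0$ be the least period of a contractible closed orbit in $N$.

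In §2 we recall a Floer-theoretic capacity $c(K)$. It satisfies
$$c(K)\le e(K),\qquad c(K)\le c_{SH}(W_-).\tag{1}$$
Here $c_{SH}(W_-)$ is the action level at which the unit dies in integral symplectic homology.

**Theorem C.** *If $T_0>c(K)$, then $H^*(N,W_\pm;L)=0$ for every local system $L$ on $N$. Consequently:*

1. *The inclusions $W_\pm\to N$ are homology isomorphisms, and they are onto on $\pi_1$ with perfect kernel.*
2. *If the groups $\pi_1W_\pm$ have no non-trivial perfect normal subgroup, then $N$ is an h-cobordism.*
3. *If in addition $n\ge3$ and $\operatorname{Wh}(\pi_1W_-)=0$, then $N\cong[0,1]\times W_-$.*

The condition in (2) holds for all residually solvable groups, including abelian, free and surface groups.

**Corollary D.** *These conclusions hold if $SH(W_-;\mathbb Z)=0$ and $N$ has no contractible closed Reeb orbit.*

This covers, for example, flexible Weinstein domains [MS], which need not split off a factor $\mathbb C$.

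**Corollary E.** *Let $Q$ be any closed connected manifold of dimension $d\le n$, where $n\ge2$, and let $V=T^*Q\times\mathbb C^{n-d}$. Suppose that $S$ is isotopic to the unit sphere bundle of $\mathbb R\times V\to Q$ and that $T_0>e(K)$. If $\pi_1Q$ has no non-trivial perfect normal subgroup, then $M\simeq Q$. If also $n\ge3$ and $\operatorname{Wh}(\pi_1Q)=0$, then $M$ is diffeomorphic to the disc bundle.*

The hypotheses on $S$ and $T_0$ follow from those of [KWZ] (see §2.5 there). Orientability and their three alternative conditions are removed, and non-abelian groups are allowed.

I make no claim about contactomorphism type. I also do not prove that the perfect kernel or the Whitehead torsion always vanishes.

**Method.** We build one filtered Floer complex in the symplectisation. It has a subcomplex computing $H^*(N,W_-)$. The quotient is a Floer complex of $V$ in which the unit is a boundary. A cap product then forces $H^*(N,W_-)$ to vanish.

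Several ingredients have precedents. Vanishing of the unit controls the topology of fillings in [Zh]. Floer theory in a symplectisation below the least Reeb period appears in [AFM]. Lemma 1 adapts a standard displacement argument (compare [Gi]). Lemma 6 is a winding number argument in the style of Hofer–Wysocki–Zehnder.

## 2. Floer theory and the capacity

On an exact symplectic manifold with form $d\Lambda$, set $\iota_{X_H}d\Lambda=-dH$ and
$$\mathcal A_H(x)=\int x^*\Lambda-\int_0^1H(\theta,x(\theta))\,d\theta .$$
An *orbit* of $H$ means a 1-periodic orbit. A Floer cylinder solves $\partial_\sigma u+J(\partial_\theta u-X_H)=0$. Its input is at $\sigma=+\infty$, its output is at $\sigma=-\infty$, and its energy is the action of the input minus that of the output.

The complex $CF^{(a,b)}(H;L)$ is generated by contractible orbits $x$ with action in $(a,b)$, with coefficients in $L_{x(0)}$. Coefficients are transported along $u(\cdot,0)$. We omit $L$ when it is $\mathbb Z$.

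We use the standard transversality, gluing, orientation and compactness theory for cylinders lying in a compact set [FH, FHS, SZ], and the cap product [PSS]. We also use the following standard facts about Hamiltonians on $V$ that are constant at infinity [FH, Vi, Gi].

* The set $\operatorname{Spec}H$ of actions of all orbits is compact and has measure zero.
* For $a,b\notin\operatorname{Spec}H$, a small perturbation defines $HF^{(a,b)}(H)$. There are compatible natural maps when $a$, $b$ or $H$ increases. We always choose endpoints outside the relevant spectra.
* For $C^2$-small autonomous $H$, the group $HF^{(a,b)}(H)$ is the Morse cohomology $H^*(\{H<-a\},\{H<-b\})$, and the natural maps are restrictions.

Call $h:V\to[0,A]$ *admissible* if it is smooth and equals $A>0$ outside a compact set. Let $-A<a<0<b$. Choose $k\le h$ that vanishes on a large domain $\{r\le r_0\}$ and then increases very slowly with $r$ to a constant greater than $-a$. Then $HF^{(a,b)}(k)=H^*(V)$. The image of $1$ is the *unit* $1_h\in HF^{(a,b)}(h)$. It is independent of $k$ and is preserved by the natural maps.

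In the spirit of [FHW, Vi], define
$$c(K)=\inf\{b>0:\ 1_h=0\in HF^{(a,b)}(h)\text{ for some admissible }h\text{ vanishing near }K\text{ and some }a\in(-A,0)\}.$$

**Lemma 1.** *The inequalities (1) hold.*

*Proof.* Let $P$ displace $K$. We may assume that $P_\theta=0$ for $\theta$ near $0$ and $1$. Put $E_+=\int\max P_\theta$, $E_-=-\int\min P_\theta$ and $E=E_++E_-$.

Choose an admissible $h$ vanishing near $K$, with $\operatorname{supp}(h-A)$ displaced by $P$ and with $A>E+1+\max\operatorname{Spec}P$. The Hamiltonian $H=h+P_\theta\circ(\phi_h^\theta)^{-1}$ generates $\phi_h^\theta\phi_P^\theta$. Its fixed points are those of $\phi_P^1$, and they lie outside $\operatorname{supp}(h-A)$. Hence $\operatorname{Spec}H=\operatorname{Spec}P-A$.

Since $h+\min P_\theta\le H\le h+\max P_\theta$, the natural map factors as
$$HF^{(a,b)}(h)\to HF^{(a+E_-,\,b+E_-)}(H)\to HF^{(a+E,\,b+E)}(h).$$
For $a\in(-E-1,-E)$ and $b>0$, the middle complex has no generators. So the unit vanishes in the last group, and $c(K)\le E+b$. This proves the first inequality.

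For the second, let $\mu>c_{SH}(W_-)$ not be a Reeb period of $\Gamma$. Let $h$ vanish on a slight enlargement of $W_-$, bend convexly to slope $\mu$ in $r$, and flatten at a very large $r$. The orbits where $h$ flattens have very negative action. By the maximum principle, the remaining orbits form the usual complex of slope $\mu$, in which the unit dies. Their actions are at most $\mu$ plus an arbitrarily small error. ∎

## 3. Compactness in the symplectisation

Complete $N$ to $Y$ as follows. Extend the side to $r\in[1,\infty)$, and attach the *lower end* $(-\infty,1]\times V$ and the *upper end* $[t_+,\infty)\times V_+$, with forms $dt+\lambda_\pm$. The manifold $Y$ of §1.1 arises in this way: take for $N$ its part inside a large box, and shift $t$.

Let $X=(0,\infty)\times Y$, with $\omega=d(s\alpha)$. Choose compatible almost complex structures $J_\pm$ on $V_\pm$ that agree on $\{r\ge1\}$, are invariant under the Liouville flow there, and satisfy $dr\circ J_\pm=-\lambda$ there. Lift them to $\ker\alpha$ outside $N$, and extend compatibly over $N$. Setting $J_0(s\partial_s)=R$ gives a cylindrical structure $J_0$ on $X$.

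Give $Y$ the metric $\alpha^2+d\alpha(\cdot,J_0\cdot)$, and give $X$ the product of this metric with $(d\log s)^2$.

Every point of $Y$ is the centre of a strict Darboux chart of fixed radius, in which the metric is uniformly equivalent to the Euclidean one. For bounded $r$ this follows from compactness and $t$-translation. For large $r$, conjugate charts centred on $\{r=2\}$ by the dilations $(t,r)\mapsto(\kappa t,\kappa r)$ of the side and $(t,z)\mapsto(\kappa t,\sqrt\kappa z)$ of $\mathbb R\times\mathbb C^n$. In particular, the metrics are complete.

**Lemma 2.** *For each $T<T_0$ there is $\epsilon_T>0$ with the following property. If $\gamma:\mathbb R/\ell\mathbb Z\to Y$ is contractible, $0<\ell\le T$, and $\gamma'=R+\nu$ with $\nu\in\ker\alpha$, then $\int|\nu|^2\ge\epsilon_T$.*

*Proof.* Otherwise there are such loops $\gamma_j$ with $\int|\nu_j|^2\to0$ and $\ell_j\to\ell$. By Cauchy–Schwarz,
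$$\operatorname{length}(\gamma_j)^2\le\ell_j\Big(\ell_j+\int|\nu_j|^2\Big).$$

Suppose $\ell=0$. The loops eventually lie in Darboux charts. There the isoperimetric inequality gives $\ell_j=\int_{\gamma_j}\alpha\le C\operatorname{length}(\gamma_j)^2$. Thus $1\le C(\ell_j+\int|\nu_j|^2)$, a contradiction.

Suppose $\ell>0$ and the loops stay in a compact set. They are bounded in $W^{1,2}$, so a subsequence converges uniformly. The limit is a contractible Reeb orbit of period $\ell<T_0$, a contradiction.

In the remaining case a subsequence escapes to infinity. Having bounded length, its loops eventually lie in an end or in the side, hence in a copy of part of $\mathbb R\times V_\pm$. Their projections to $V_\pm$ have length $\int|\nu_j|\to0$. So $\ell_j=\oint\lambda_\pm\to0$, which is the first case. ∎

**Lemma 3.** *Let $E<s_0T_0$, and let $\Theta\subset\{s>s_0\}$ be compact. Suppose that $H$ is constant and $J=J_0$ outside $\Theta$. Then all Floer cylinders of energy at most $E$ with contractible asymptotic orbits in $\operatorname{Int}\Theta$ lie in a compact set depending only on $E$, $s_0$ and $\Theta$.*

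*Proof.* For a regular value $\rho<s_0$ of $s\circ u$, the surface $\Sigma_\rho=\{s\circ u\le\rho\}$ is compact, and $u$ is holomorphic on it. Put
$$\Phi(\rho)=\int_{\Sigma_\rho}u^*d\alpha=\int_{\partial\Sigma_\rho}u^*\alpha .$$
Then $\Phi$ is non-decreasing and $\rho\,\Phi(\rho)=\int_{\Sigma_\rho}u^*\omega\le E$. Hence $\Phi\le T:=E/s_0<T_0$.

The form $u^*\alpha$ is positive on $\partial\Sigma_\rho$. Each boundary circle is embedded in the cylinder, so it is null-homotopic or homotopic to an end. Its image in $Y$ is therefore contractible. Parametrise it by $\alpha$-length, with velocity $R+\nu$. Lemma 2 gives $\int|\nu|^2\ge\epsilon_T$.

At regular points, holomorphicity gives $u^*d\alpha=|\nu|^2\,u^*(d\log s\wedge\alpha)$. If $s_{\min}=\min(s\circ u)<s_0$, the coarea formula and Sard's theorem yield
$$T\ge\epsilon_T\log(s_0/s_{\min}).$$
This bounds $s\circ u$ from below.

Given this bound and the uniform charts, the monotonicity lemma [Si] applies with uniform constants. Thus $u$ has a definite amount of energy in each ball of a fixed small radius that is centred on its image and misses $\Theta$. The image is connected, so it stays within bounded distance of $\Theta$. ∎

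## 4. The Hamiltonian

Assume $c(K)<T_0$.

The Reeb flow extends the coordinates of the lower end to an open embedding $\mathbb R\times(V\setminus K)\to Y$, under which $\alpha=dt+\lambda$. We call its image the *flow-out*. The exit time is bounded on any closed subset of $V$ disjoint from $K$, so the flow-out of such a subset is closed in $Y$. Hence a smooth function on $V$ that is constant near $K$ extends to a smooth Reeb-invariant function on $Y$.

If $K=\emptyset$, the flow-out is all of $Y$ and the theorem is clear. So assume $K\ne\emptyset$.

Let $\psi^a$ be the Liouville flow of $V$, and put $w=\psi^{\log s}(v)$. Over the flow-out and over the lower end we obtain *split coordinates* $(s,t,w)$ on $X$, in which
$$s\alpha=s\,dt+\lambda(w),\qquad \dot s=-\partial_tH,\qquad \dot t=\partial_sH .$$

### 4.1 A function on $V$

Choose an admissible $h^\flat$ vanishing near $K$ whose unit vanishes in $HF^{(a,b)}$, with $b<T_0$. Choose a compact smooth domain $U$ with $K\subset\operatorname{Int}U$ and $U\subset\operatorname{Int}\{h^\flat=0\}$.

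Let $h^\sharp$ be a $C^2$-small admissible function with zero set $U$. We require it to equal a constant $A^\sharp\notin\operatorname{Spec}h^\flat$ outside a compact subset of $\operatorname{Int}\{h^\flat=0\}$, and to have no critical values in $(0,A^\sharp)$.

Put $h=h^\flat+h^\sharp$ and $A=\max h$. The orbits of $h$ outside $U$ have actions in the compact set $\operatorname{Spec}h^\flat-A^\sharp$, which omits $0$. Increase $b$ slightly so that $b\notin\operatorname{Spec}h$. For small $\delta\in(0,A^\sharp)$ we then have $b+\delta<T_0$ and:

* **(h1)** The orbits of $h$ with action in $[-\delta,\delta]$ are the points of $U$. Those with action in $(\delta,b]$ lie in $\{h>\delta\}$.
* **(h2)** $1_h=0$ in $HF^{(-\delta,b)}(h)$, because $h\ge h^\flat$.

Choose $\epsilon\in(0,1)$ and an open neighbourhood $U_0$ of $K$ such that
$$b+\delta<(1-\epsilon)T_0,\qquad \psi^{\log s}(\overline{U_0})\subset\operatorname{Int}U\quad\text{for }|s-1|\le\epsilon.\tag{2}$$
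A *window orbit* in $X$ is a contractible orbit with action in $[-\delta,b]$.

### 4.2 A function of $s$

There are $B>A+1$ and a smooth $f:(0,\infty)\to[0,B]$ with the following properties.

* **(f1)** $f=0$ near $1$, $f\ge A+1$ for $|s-1|\ge\epsilon$, and $f=B$ outside a compact subset of $(1-\epsilon,\infty)$. Also $(s-1)f'\ge0$, and $f'\ne0$ wherever $0<f<B$.
* **(f2)** If $|f'(s)|$ is the period of a contractible closed Reeb orbit, then $sf'(s)-f(s)\notin[-\delta,b]$.

To construct $f$, note that all closed Reeb orbits lie in $N$, so their periods form a closed null set. Choose $\mu>2(A+1)/\epsilon$ and $0<\mu'<\mu$ with no period in $(\mu',\mu]$. Make $f$ convex on $[1,s_1]$, with slope $\mu$ on $[1+\epsilon/2,s_1]$. Let it flatten concavely on $[s_1,s_1+1]$ to a constant $B$. Extend it to $s<1$ subject to (f1).

Suppose $|f'(s)|$ is a period as in (f2).

* If $s<1$, then $sf'-f\le-(1-\epsilon)T_0<-\delta$.
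* If $1\le s\le s_1$, convexity gives $sf'-f\ge f'\ge T_0>b$.
* If $s>s_1$, then $sf'-f\le(s_1+1)\mu'-(s_1-2)\mu$. This is less than $-\delta$ when $s_1$ is large.

This proves (f2).

### 4.3 A function on $X$

Choose a smooth $\beta:[0,\infty)\to[0,1]$ equal to $1$ near $0$ and to $0$ on $[A+1,\infty)$, with $-1/A<\beta'\le0$.

Choose a compactly supported $\kappa:V\to[0,1]$ equal to $1$ on a large domain $\{r\le r_0\}$. This domain should contain $\operatorname{supp}(h-A)$ and all $\psi^{\log s}(\overline{U_0})$ with $s\in\operatorname{supp}(B-f)$. Outside it, let $\kappa$ decrease with $r$ so slowly that
$$\bar h=B-\kappa\,(B-h)$$
has no new non-constant orbits. The new constant orbits have action at most $-A$. Since $\bar h\ge h$, the function $\bar h$ also satisfies (h1) and (h2).

In split coordinates, define
$$G=\kappa(w)\big(B-f(s)-\beta(f(s))\,h(w)\big).$$
By (2) and (f1), $G=B-f(s)$ for $v\in U_0$. So $G$ extends by this formula to a smooth Reeb-invariant function $G\ge0$ on $X$. We have
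$$-\partial_sG=\kappa\,f'\,(1+\beta'(f)h),\qquad 1+\beta'(f)h>0.\tag{3}$$

Next choose a smooth $\tau:Y\to\mathbb R$ such that:

* $\tau=t$ on the lower end, and $\tau>1$ off the lower end;
* $\tau$ is the flow coordinate $t$ on the flow-out of $V\setminus U_0$;
* on the upper end, $\tau$ differs from the end coordinate by a compactly supported function on $V_+$.

To obtain $\tau$, start with a function that equals the end coordinates on both ends and exceeds $1$ between them. Interpolate between it and the flow coordinate using a Reeb-invariant cut-off.

The function $|d\tau(X_G)|$ is bounded on $X$, by translation invariance on the ends. Choose $T_1$ larger than this bound, and so large that $\{\tau\ge T_1\}$ lies in the upper end. Let $\chi:\mathbb R\to[0,1]$ be compactly supported, with $\chi^{-1}(1)=[-T_1,T_1]$ and with $x\chi'(x)<0$ wherever $0<\chi<1$. Put
$$H_0=B-\chi(\tau)\,G,\qquad C=H_0^{-1}(0).$$
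Then $H_0\ge0$, and $H_0=B$ outside a compact subset of $\{s>1-\epsilon\}$. Moreover $H_0$ vanishes to infinite order on $C$.

**Lemma 4.** *Every window orbit of $H_0$ is either a point of $C$, or has the form $(s,t,\gamma(\theta))$ in split coordinates, where $s,t$ are constant, $f(s)=0$, and $\gamma$ is an orbit of $\bar h$ with action in $(\delta,b)$. Near orbits of the second kind, $\tau=t$.*

*Proof.* Orbits in $\{H_0=B\}$ are constant and have action $-B$. So we may assume $\chi G>0$ along the orbit.

We have $\dot s=-dH_0(R)=\chi'(\tau)G$ and $|\dot\tau|<T_1$. The orbit therefore cannot meet both $\{\tau<-T_1\}$ and $\{\tau>T_1\}$. So $\dot s$ does not change sign, and hence vanishes. It follows that $\chi=1$ along the orbit, which is thus an orbit of $B-G$.

If it does not lie over the flow-out, it is an orbit of $f'(s)R$ and has action $sf'(s)-f(s)$. By (f2) and (f1), it is a point of $C$.

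If it lies over the flow-out, then $\dot t$ is given by (3). Closing up forces $f'(s)=0$, hence $f(s)=0$. The $w$-component is then an orbit of $\bar h$ with the same action, and (h1) applies. Finally, $w\notin U$ implies $v\notin\overline{U_0}$ by (2), which gives the last assertion. ∎

### 4.4 An invariant complex hypersurface

Choose $r_1\ge2$ with $\operatorname{supp}\kappa\subset\{r<r_1\}$. In the lower end, put $F_1=\{s=1,\ t=0,\ r\le r_1\}$. Let $\zeta:X\to[0,1]$ have compact support in $\{s>1-\epsilon\}$ and equal $1$ near $F_1\cup\operatorname{supp}(B-H_0)$.

Let $g\ge1$ be a non-decreasing function of $r$, extended to $Y$. We take $g=1$ on a region large enough to contain $\operatorname{supp}\zeta$, and $g=e^{r-\mathrm{const}}$ for large $r$. Define
$$p=(s-g)+i\tau:X\to\mathbb C,\qquad F=p^{-1}(0)=\{t=0,\ s=g(v)\}\cong V.$$
The submanifold $F$ is symplectic, with form $d(g\lambda)$, and $J_-$ is compatible with this form.

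For large $r$, the submanifold $F$ is $J_0$-complex, with induced structure $J_-$. Indeed, its tangent vector over $\xi\in TV$ is $\hat\xi=dr(\xi)\,s\partial_s+\xi$. The identity $dr\circ J_-=-\lambda$ gives $J_0\hat\xi=\widehat{J_-\xi}$. This is the calculation behind [GZ, Proposition 2].

We can therefore fix a compatible $J$ on $X$ such that:

* **(J1)** $J=J_0$ outside a compact subset of $\{s>1-\epsilon\}$.
* **(J2)** $F$ is $J$-complex, and its induced structure $J_V$ equals $J_-$ for $r\ge r_1$.
* **(J3)** $J=i\oplus J_V$ in split coordinates near $F_1$.

Later we perturb $J$ slightly within this class, allowing dependence on $\theta$.

For small $\eta>0$, put
$$H_\eta=H_0+\eta\,\zeta\,|p|^2 .$$
Its Hamiltonian vector field is tangent to $F$. Near $F_1$ it equals $\bar h(w)+\eta|p|^2$.

**Lemma 5.** *For small $\eta$, each window orbit of $H_\eta$ is of one of two types:*

* **(a)** *an orbit of $\bar h$ in $F_1$, with action $0$ or in $(\delta,b)$;*
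* **(b)** *a critical point with $\tau>1$ and action in $(-\delta,-\eta)$.*

*As $\eta\to0$, the points of type (b) approach $C$.*

*Proof.* Let $x_j$ be window orbits for $\eta_j\to0$. After passing to a subsequence, they converge to an orbit described in Lemma 4.

Suppose the limit is of the second kind. Near it, $\partial_sH_\eta$ has the sign of $s-1$ by (3), and $\partial_tH_\eta$ has the sign of $t$. A closed orbit there must meet both $\{s=1\}$ and $\{t=0\}$. So the limit lies in $F_1$. Near $F_1$, the time-one flow rotates $p$ by the angle $2\eta\in(0,2\pi)$. Hence $x_j\subset F_1$ for large $j$.

Suppose the limit is a point of $C$. There $DX_{H_0}=0$. A non-constant closed orbit of a vector field with Lipschitz constant $l$ has period at least $2\pi/l$ [Yo], so $x_j$ is eventually constant. If $\tau(x_j)\le1$, the same signs of derivatives give $x_j\in F_1$. Otherwise $H_{\eta_j}(x_j)>\eta_j$, while $H_{\eta_j}(x_j)\to0$. ∎

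We now make the window orbits non-degenerate. Perturb $\bar h$ to $\tilde h$ near its orbits with action in $[-\delta,b]$. Take the perturbation autonomous and Morse near $U$, and let it depend on $\theta$ only inside $\{\bar h>\delta\}$. Add $\tilde h-\bar h$, multiplied by a cut-off in $p$, to $H_\eta$. Also add a small autonomous function near the points of type (b) to make them Morse. Call the result $H$.

If these perturbations are small enough, then $H=\tilde h+\eta|p|^2$ near $F_1$, and $X_H$ is still tangent to $F$. The window orbits still have two types:

* **(a)** orbits of $\tilde h$ in $F_1$, with action greater than $-\eta/2$;
* **(b)** critical points off $F$, with action less than $-\eta/2$.

## 5. Proof of Theorem C

Cylinders between window orbits have energy at most $b+\delta$. By (2) and Lemma 3, they lie in a fixed compact set.

**Lemma 6.** *A Floer cylinder with both ends of type (a) lies in $F_1$. It is regular in $X$ if it is regular as a cylinder for $(\tilde h,J_V)$ in $V$.*

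*Proof.* Suppose that $u$ is not contained in $F$. Since $J$ preserves $TF$ and $X_H$ is tangent to $F$, Gromov's graph construction makes the graph of $u$ holomorphic and makes $(\mathbb R\times S^1)\times F$ a complex hypersurface. So the zeros of $p\circ u$ are isolated and have positive degree.

Near both ends, $q=p\circ u$ satisfies
$$\partial_\sigma q+i\partial_\theta q+2\eta q=0 .$$
Thus $e^{2\eta\sigma}q$ is a holomorphic function of $z=e^{2\pi(\sigma+i\theta)}$ there, and it is not identically zero.

At $z=0$ it tends to zero, so its winding number for $\sigma\ll0$ is at least $1$. At $z=\infty$ it is $o(|z|^{\eta/\pi})$ with $\eta<\pi$, hence bounded. So its winding number for $\sigma\gg0$ is at most $0$. The total degree of the zeros of $q$ is therefore at most $-1$, a contradiction.

So $u$ lies in $F$, and it lies in $F_1$ by the maximum principle. Its linearised operator is the direct sum of the operator in $V$ and the invertible operator $\partial_\sigma+i\partial_\theta+2\eta$. ∎

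The second summand is the same translation-invariant operator for all these cylinders. So their signs in $X$ and in $V$ agree.

**Lemma 7.** *Let $\eta$ and the perturbations be sufficiently small, and let $J$ be independent of $\theta$. Then every Floer cylinder between orbits with action in $(-\delta,\delta)$ is a gradient line of $H$. It is regular if it is regular as a gradient line.*

*Proof.* This is a local form of the Floer–Morse comparison in [SZ]. Consider such cylinders $u_j$ for data converging to $(H_0,J)$. Their energies tend to zero, and exactness excludes bubbling. So every sequence of translates has a subsequence converging in $C^\infty_{\rm loc}$ to an orbit of $H_0$ of action zero. This is a point of $C$, where $X_{H_0}$ and its derivative vanish.

The section $\xi_j=\partial_\theta u_j$ solves the linearised equation and decays at both ends. Suppose it is non-zero. Translate and rescale it so that $\max|\xi_j|=1$ is attained on $\{\sigma=0\}$. By elliptic estimates, a subsequence converges to a non-zero bounded holomorphic map from the cylinder to a complex vector space. Such a map is constant. But $\int\xi_j(0,\theta)\,d\theta=0$ in a chart, a contradiction. So $u_j$ is independent of $\theta$ for large $j$.

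The linearised operator along such a cylinder commutes with averaging over $\theta$. The same argument excludes non-zero kernel or cokernel elements of mean zero. On sections independent of $\theta$, the operator is the one from Morse theory. ∎

Put $\Omega=\{H<\delta\}$ and $\Omega_0=\{H<\eta/2\}$. The function $H$ is autonomous on $\Omega$. Regarding $U$ as a subset of $F_1$, we have
$$C\subset\Omega,\qquad U\subset\Omega_0\subset\{\tau<1\}.$$
Choose $J$ independent of $\theta$ so that the gradient flow on $\Omega$ is Morse–Smale. For lines in $F$, this is achieved by varying $J_V$. By Lemma 6, every other line has an end of type (b), and we vary $J$ near those points.

Fix a local system $L$ and a class
$$z\in H^k(N,W_-;L)\cong H^k(X,\{\tau<1\};L).$$
We show that $z=0$. By Poincaré duality, $z$ is represented by a locally finite smooth cycle $Z$ with coefficients in $L$, supported in $\{\tau>1\}$. In particular, **$Z$ is disjoint from $F$**. Take $Z$ transverse to the evaluation maps of the spaces of gradient lines.

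Now perturb $J$ slightly, allowing dependence on $\theta$. A generic $J_V$ makes the cylinders in $F$ regular. Every other non-trivial cylinder has an output of type (b), and a generic perturbation near those points makes it regular. Move $Z$ slightly so that it is transverse to all the evaluation maps $u\mapsto u(0,0)$. The counts between orbits with action in $(-\delta,\delta)$ were already regular, so they do not change.

We obtain complexes $CF(L)=CF^{(-\delta,b)}(H;L)$ and $CF=CF(\mathbb Z)$. By action, the generators of type (b) span subcomplexes $I(L)$ and $I$. By Lemma 7, the subcomplex $CF^{(-\delta,\delta)}(H)$ is the Morse cochain complex of $\Omega$, and $I(L)$ is that of $(\Omega,\Omega_0)$ with coefficients in $L$.

**Step 1: an extension of the unit is exact.** By Lemma 6, $CF/I$ is a Floer complex of $\tilde h$ in $V$. It may contain orbits that are contractible in $Y$ but not in $V$. It splits according to free homotopy classes in $V$, and one summand is $CF^{(-\delta,b)}(\tilde h)$.

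In this summand, the unit is represented by the sum $m$ of the local minima of $\tilde h$ near $U$. Indeed, this holds for the $C^2$-small function $h^\sharp\le\bar h$, perturbed in the same way near $U$. Continuation cylinders from $h^\sharp$ to $\bar h$ in the window $(-\delta,\delta)$ have arbitrarily small energy. They therefore stay near $U$, where the two functions agree, and they induce the identity.

By (h2), $m$ is a boundary in $CF/I$. So there is $x\in CF$ with
$$\hat m:=dx\in m+I .$$
Thus $\hat m$ is a Morse cocycle of $\Omega$, and its class $[\hat m]\in H^*(\Omega)$ restricts to $1$ on $\Omega_0$.

**Step 2: the cap product.** Count isolated parametrised cylinders with $u(0,0)\in Z$, transporting the coefficient of $Z$ along $u(\cdot,0)$ to the output. This defines the cap product $Z_*:CF\to CF(L)$, which commutes with $d$ up to sign.

Its image lies in $I(L)$. Indeed, a cylinder with output of type (a) has input of type (a), by action. It then lies in $F$ by Lemma 6, and so it misses $Z$. Consequently
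$$Z_*\hat m=\pm\,d(Z_*x),\qquad Z_*x\in I(L).$$

On Morse cochains, $Z_*$ counts gradient lines through $Z$. This is the Morse description of the relative cup product $z\cup\cdot:H^*(\Omega)\to H^*(\Omega,\Omega_0;L)$. Therefore
$$z\cup[\hat m]=0\quad\text{in }H^*(\Omega,\Omega_0;L).\tag{4}$$

**Step 3: cancelling $[\hat m]$.** Let $Y_U$ be the complement in $Y$ of the flow-out of $V\setminus U$. It is a closed domain with boundary $\mathbb R\times\partial U$. It deformation retracts along Reeb lines onto $N_U=Y_U\cap\{|\tau|\le T_1\}$. Place $N_U$ at the level $s=1$, so that $N_U\subset C\subset\Omega$.

Every component of $Y_U$ meets $U$, since otherwise it would be open and closed in the connected manifold $Y$. Hence $[\hat m]|_{N_U}$ equals $1$ plus terms of positive degree, and so it is invertible. By (4), $z$ restricts to zero in $H^*(N_U,U;L)$.

The closure of $Y\setminus Y_U$ is the product $\mathbb R\times(V\setminus\operatorname{Int}U)$. By excision and homotopy invariance, the restriction
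$$H^*(X,\{\tau<1\};L)\cong H^*(Y,\{0\}\times V;L)\longrightarrow H^*(N_U,U;L)$$
is an isomorphism. Thus $z=0$, and $H^*(N,W_-;L)=0$ for every $L$.

**Step 4: the topological conclusions.** Let $\tilde N$ be the universal cover, and let $\tilde W_\pm$ be the preimages of $W_\pm$. If $H_j(\tilde N,\tilde W_-)$ were the lowest non-zero homology group, taking it as $L$ would give $H^j(N,W_-;L)\ne0$. So $H_*(\tilde N,\tilde W_-)=0$.

Poincaré–Lefschetz duality gives $H_*(\tilde N,\tilde W_+)=0$ as well. Both relative chain complexes are bounded and free over $\mathbb Z[\pi_1N]$, hence contractible. This gives the vanishing for $W_+$ with all coefficients.

It also shows that each $\tilde W_\pm$ is connected and has $H_1=0$. So $\pi_1W_\pm\to\pi_1N$ is onto with perfect kernel. If the kernels are trivial, Whitehead's theorem shows that both inclusions are homotopy equivalences. The s-cobordism theorem, relative to the side, gives the last assertion. ∎

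## 6. Proofs of the consequences

**Theorem A.** By (1) and Theorem C, the inclusion of a far-down slice $V\to Y$ is onto on $\pi_1$ and is a homology isomorphism. Van Kampen's theorem gives $\pi_1Y=\pi_1V*\pi_1M$, so $\pi_1M=1$.

The composite
$$\tilde H_*(V)\to\tilde H_*(Y)\to H_*(Y,M)\cong H_*(\mathbb R\times V,D)$$
is an isomorphism, because $D$ is contractible. So the second arrow is an isomorphism, and $\tilde H_*(M)=0$.

A compact contractible manifold of dimension at least five whose boundary is diffeomorphic to the standard sphere is a ball [Mi, §9, Propositions A and C]. For $V=\mathbb C^n$, the contractibility of $D$ follows from Alexander duality and van Kampen's theorem. ∎

**Corollary B.** If $\xi\notin K-K$, translation by $\xi$ displaces $K$. It is generated by a linear Hamiltonian, which we normalise to vanish at a point of $K$. This Hamiltonian is conserved, so its oscillation on the set swept out by $K$ is at most $|\xi|\operatorname{diam}K$. Cutting it off near that set and applying Theorem A gives
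$$T_0\le e(K)\le|\xi|\operatorname{diam}K .$$
This proves the first assertion.

If $j$ balls of radius $\rho$ cover $K$, then $j^2$ balls of radius $2\rho$ cover $K-K$. Comparing volumes gives $j\ge\mathrm{const}\cdot\rho^{-n}$. ∎

**Corollary D.** If $SH(W_-;\mathbb Z)=0$, the unit dies at finite action. By (1), $c(K)<\infty=T_0$. ∎

**Corollary E.** Attaching a collar, we may enlarge $M$ until its boundary is a very large round sphere bundle. Then $M\simeq Y$, and $\operatorname{Int}M$ contains the zero section $Q_0$ of a far-down slice $V$. By Theorem C, the hypothesis on $\pi_1Q$ and Whitehead's theorem, $Q_0\to M$ is a homotopy equivalence.

Let $D_0$ be a tubular neighbourhood of $Q_0$; it is a copy of the disc bundle. Put $W=M\setminus\operatorname{Int}D_0$. Since $Q_0$ has codimension at least three, the inclusions $\partial D_0\to W\to M$ are isomorphisms on $\pi_1$. So is $\partial M\to M$, because $Q_0$ can be translated to a section of $\partial M\to Q$, whose fibres are simply connected.

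Excision gives $H_*(W,\partial D_0;\mathbb Z[\pi_1Q])=0$, and duality gives the same for $(W,\partial M)$. So $W$ is an h-cobordism. It is trivial if $n\ge3$ and $\operatorname{Wh}(\pi_1Q)=0$. ∎

## 7. An example

This example is a variant of the construction in [GRZ]. Let $n\ge2$. On $\mathbb R\times\mathbb C^n$, write $z_j=\sqrt{\rho_j}\,e^{i\varphi_j}$ and $\alpha_0=dt+\frac12\sum\rho_j\,d\varphi_j$.

Choose $\mu\in C_c^\infty(\mathbb R,[0,1])$ equal to $1$ exactly at $0$ and non-decreasing on $(-\infty,0]$. Choose $l\in C_c^\infty(0,\infty)$ with $l(1)=0$ and $|\rho\,l(\rho)|<1$, and with $\rho^2l'(\rho)\le1$, where equality holds exactly at $\rho=1$. Put
$$q=\frac{\rho_2+\dots+\rho_n}{\rho_1},\qquad k=1+\mu(t)\mu(q)\,\rho_1l(\rho_1).$$
The form $\alpha_0/k$ is standard outside a compact set. Its Reeb flow satisfies
$$\dot t=1-\mu(t)\mu(q)\rho_1^2l'(\rho_1),\qquad\dot\rho_j=\rho_j\,\partial_tk,\qquad\dot\varphi_j=2\,\partial_{\rho_j}k .$$
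Thus $\dot t>0$ except on the circle $\{t=0,\ \rho_1=1,\ q=0\}$. This circle is a closed orbit of period $\pi$, so $T_0=\pi$.

A trapped incoming trajectory converges to this circle from $t<0$. Since $q$ is conserved, $q=0$ along it. Near the circle, $|\rho_1-1|$ is non-decreasing for $t<0$, so $\rho_1\equiv1$. Hence $K$ is the unit circle in $\mathbb C\times\{0\}$. Arbitrarily small translations in $z_2$ displace it, so $e(K)=0$.

Let $M$ be any round ball containing $\operatorname{supp}(k-1)$ in its interior. It satisfies the hypothesis of Theorem A. But a cylinder $\{|z_1|<\varrho\}$ containing $M$ has area greater than $T_0$, and enlarging the support of $l$ makes the ratio arbitrarily large.
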